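# Bulk and wall limits to the elastic deformation of a dipolar supersolid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A box-trapped dipolar supersolid keeps its number of unit cells under a small dilation or compression and changes it under a large one. Zhao, Zhao and Qin mapped this transition numerically and estimated its boundary by the edges of the roton-unstable band. We analyze the same model near the roton threshold and show that this estimate fails at leading order. Let $\epsilon$ be the half-width of the roton band. We prove that a long crystal is stable only in a fraction at most $1/\sqrt3$ of the band, and we give both edges of this window through order $\epsilon^2$. For the box itself, we prove that the dipolar tail adds an inverse-square term to the envelope equation, with a strength $\Lambda$ given in closed form. When $\Lambda>2$, stable weakly modulated states can hold only a strain $o(\epsilon)$, so the crystal yields at the walls before it yields in the bulk. Matched asymptotics gives a limiting strain proportional to $\epsilon^s$, where $s(s+1)=\Lambda$. For the couplings of the earlier work, $s\approx1.75$ at the high-density threshold.

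## I. Introduction

A supersolid is a superfluid whose density is spontaneously periodic. After a long search in helium, such states were produced in dipolar Bose–Einstein condensates [1–3]. Their lattice is set by the interactions, so it can be stretched and compressed. The response to small strain is described by elastic constants and sound modes [4–6], and the stability of the unstrained one-dimensional crystal has been studied near its onset [7].

Large strains have been considered only recently. Zhao, Zhao and Qin [8] computed the largest and smallest number of cells that a box can hold. Their simulations show that cells split or merge when a moving wall takes the system out of this range. Halder et al. [9] found numerically a plastic response to a sudden tilt of the dipoles. To our knowledge, the only analytical expression for the elastic boundary is the roton criterion of Ref. [8], which allows more cell numbers than are found numerically.

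Related questions are classical for dissipative patterns. Their wavenumbers are limited by the Eckhaus instability [10,11], which is modified by a conserved density [12]. Boundaries can narrow the band further [13,14]. In critical phenomena, marginal long-range surface perturbations give continuously varying exponents [15]. In dipolar gases, walls are known to enhance the density near the edge [16–18].

In this work we determine the elastic boundary of the model of Ref. [8] near the roton threshold. We first find the stability window of the bulk crystal. Its leading term agrees with the amplitude-equation result of Matthews and Cox [12]. We derive it from the condensate equation with an error bound and obtain the next order. Our main result concerns the box. There the long-range interaction can create a weak link between each edge and the bulk, which changes even the scaling of the elastic limit.

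Section II introduces the model and the stability criterion. Section III A contains the two theorems on stationary states. Section III B turns them into a phase diagram and compares it with Ref. [8]. Section IV gives a summary.

## II. Model

We use the quasi-one-dimensional extended Gross–Pitaevskii equation (eGPE) of Ref. [8],

$$
i\partial_t\psi=\Big[-\tfrac12\partial_x^2+V+F'(|\psi|^2)+g_{dd}\,R*|\psi|^2\Big]\psi, \tag{1}
$$

with $F(\rho)=g\rho^2/2+2\gamma\rho^{5/2}/5+p\rho^3/3$, $g_{dd}>0$ and atom number $N$. The box is

$$
V=\frac{V_0}{2}\Big[\tanh\frac{x-w}{\sigma}-\tanh\frac{x+w}{\sigma}+2\Big],
$$

with $V_0$ and $\sigma$ fixed. The dipolar kernel and its Fourier transform can be written as

$$
R(x)=4\int_0^\infty \tau^2e^{-\tau^2-2\tau|x|}d\tau,\qquad 
\tilde R(k)=2\int_0^\infty\frac{t\,e^{-t}}{t+k^2/4}\,dt. \tag{2}
$$

Hence, for $x\to\infty$ and $k\to0$,

$$
R\simeq x^{-3},\qquad R^{(j)}=O(x^{-3-j}),\qquad \tilde R=2+O(k^2|\ln k|). \tag{3}
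$$

A nodeless stationary state $\psi=\sqrt\rho\,e^{-i\mu t}$ satisfies

$$
-\frac{(\sqrt\rho)''}{2\sqrt\rho}+V+F'(\rho)+g_{dd}R*\rho=\mu. \tag{4}
$$

The second variation of the energy under $\rho\to\rho+\eta$ is

$$
Q[\eta]=\langle\eta,H\eta\rangle=\int\Big\{\frac\rho4\Big[\Big(\frac\eta\rho\Big)'\Big]^2+F''(\rho)\eta^2+g_{dd}\,\eta\,R*\eta\Big\}dx. \tag{5}
$$

Linearizing Eq. (1) gives $\partial_t^2\eta=-KH\eta$ with $K=-\partial_x\rho\,\partial_x\ge0$. The lowest squared Bogoliubov frequency is therefore the infimum of $Q[\eta]/\langle\eta,K^{-1}\eta\rangle$ over $\int\eta=0$.

We call a state *unstable* if $Q[\eta]<0$ for some such $\eta$. It then has an exponentially growing mode. We call it *stable* if $Q$ is positive on these perturbations, apart from a translation mode. A quasistatic deformation is *elastic* as long as it follows a continuous family of stable states. An adiabatic theorem of this kind for the cubic equation is given in Ref. [19]. We do not treat finite ramp rates.

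For a uniform density $\rho_0$, the operator $H$ has the symbol

$$
S(k)=\frac{k^2}{4\rho_0}+F''(\rho_0)+g_{dd}\tilde R(k), \tag{6}
$$

and the excitation spectrum is $\Omega^2=\rho_0k^2S(k)$. By Eq. (2), $S$ is strictly convex in $k^2$, so a roton minimum $k_r>0$ is unique and nondegenerate. We define

$$
D=\tfrac12S''(k_r),\qquad S(k_r)=-D\epsilon^2. \tag{7}
$$

The roton band $S<0$ is $|k-k_r|<\epsilon+O(\epsilon^2)$. Reference [8] takes this band as its analytical elastic region. We work near a threshold $\epsilon=0$, with density $\rho_c$ and wavenumber $k_c$.

Expanding the local energy $\rho'^2/8\rho+F(\rho)$ about $\rho_0$ gives the cubic and quartic vertices

$$
\Gamma_3=F'''-\frac{\sum_i k_i^2}{8\rho_0^2},\qquad 
\Gamma_4=F''''+\frac{\sum_i k_i^2}{4\rho_0^3},\qquad \sum_ik_i=0. \tag{8}
$$

All our results are expressed through

$$
\begin{gathered}
\chi=S(0),\qquad \alpha=\Gamma_3(k,-k,0)=\partial_{\rho_0}S(k),\qquad T=\Gamma_3(k,k,-2k),\\
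b=\frac12\Big[F''''+\frac{k^2}{\rho_0^3}-\frac{T^2}{S(2k)}\Big],\qquad 
\beta=1-\frac{\alpha^2}{b\chi}.
\end{gathered}\tag{9}
$$

Primes on $S,\alpha,b,\beta$ denote $k$-derivatives. We assume $b>0$ and $\beta>0$ at threshold, so that the crystal sets in continuously and without phase separation. Both conditions hold for the couplings of Ref. [8] (Table I).

## III. Results

We first study the stationary states, in the bulk and then in the box. We then use them to locate the transition from elastic to inelastic deformation.

### A. Stationary supersolid states

#### 1. The bulk crystal

Set $V=0$ on a ring of length $2w$ with mean density $\rho_0$. A crystal of $N_{\rm uc}$ cells has wavenumber $k=\pi N_{\rm uc}/w$. Put $q_1=\pi/w$, with $q_1=0$ for the infinite line. With all coefficients evaluated at $k_r$, define

$$
\kappa_0^2=\frac{\beta\epsilon^2+q_1^2/2}{2+\beta},\qquad
\kappa_1=\frac{(\beta'-2\nu)(\epsilon^2-\kappa_0^2)-d\,(\beta\kappa_0^2+q_1^2/2)}{2(2+\beta)}, \tag{10}
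$$

where $\nu=(b'-\alpha\alpha'/\chi)/b$ and $d=S'''/(3S'')$.

**Theorem 1.** *Let $\epsilon$ be small and $q_1\le\epsilon$. A small-amplitude crystal exists for each allowed $k$ in the roton band. There is a constant $C$, independent of $w$, such that it is*

$$
\begin{aligned}
&\text{stable if}&&|k-k_r-\kappa_1|<\kappa_0-C\epsilon^3|\ln\epsilon|,\\
&\text{unstable if}&&|k-k_r-\kappa_1|>\kappa_0+C\epsilon^3|\ln\epsilon|.
\end{aligned}\tag{11}
$$

*Proof.* We combine Bloch decomposition with a finite-dimensional reduction, as in Ref. [20].

*Existence.* On even periodic densities of fixed mean, the linearization of Eq. (4) has eigenvalues $S(jk)$, $j\ge1$. Only $S(k)$ is small, and $\partial_gS=1$. Bifurcation from a simple eigenvalue [21] gives a unique branch, analytic in its amplitude $A$ and in the parameters:

$$
\begin{gathered}
\rho=\rho_0+2A\cos kx+2A_2\cos2kx+O(A^3),\\
A_2=-\frac{TA^2}{2S(2k)},\qquad S(k)=-bI+O(I^2),\qquad I=A^2.
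\end{gathered}\tag{12}
$$

The last two relations are the second and first harmonics of Eq. (4). Since $b>0$, they give a solution with $I=O(\epsilon^2)$ whenever $S(k)<0$.

*Reduction.* The operator $H$ splits into Bloch blocks with $|q|\le k/2$, where $q$ is a multiple of $q_1$. In the basis $e^{ip_jx}$, $p_j=q+jk$, its elements up to $O(A^3)$ are

$$
\begin{aligned}
H_{jj}&=S(p_j)+I\,\Gamma_4(p_j,-p_j,k,-k),\\
H_{j,j+1}&=A\,\Gamma_3(p_j,k,-p_{j+1}),\\
H_{j,j+2}&=A_2\Gamma_3(p_j,2k,-p_{j+2})+\tfrac12I\,\Gamma_4(p_j,k,k,-p_{j+2}).
\end{aligned}\tag{13}
$$

Fix a small $q_0>0$. Blocks with $|q|\ge q_0$ are positive definite at threshold and remain so nearby. For $|q|<q_0$, the part with $j\ne\pm1$ is positive definite. The sign of the block is then decided by its Schur complement $M$ on $j=\pm1$.

The only nonanalytic dependence on $q$ enters through $\xi=S(q)$ in $H_{00}$. We treat $\xi$ as an independent variable. Then $M$ is analytic in $q$ and $I$, because a shift by half a period shows that it is even in $A$. By reflection symmetry, its diagonal elements are $m(\pm q)$ and its off-diagonal element $n(q)$ is even. Equation (13) gives

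$$
\begin{aligned}
m(q)&=S(k+q)+I\Big[\Gamma(k+q,k)-\frac{\Gamma_3(q,k,-k-q)^2}{\xi}\Big]+O(I^2),\\
n(q)&=I\,(b-\alpha^2/\xi)+O(Iq^2+I^2),
\end{aligned}\tag{14}
$$

where

$$
\Gamma(k_1,k_2)=\Gamma_4(k_1,-k_1,k_2,-k_2)-\frac{\Gamma_3(k_1,k_2,-k_1-k_2)^2}{S(k_1+k_2)}.
$$

This function is symmetric and $\Gamma(k,k)=2b(k)$, so $\partial_{k_1}\Gamma=b'$ on the diagonal. Also $\partial_q\Gamma_3(q,k,-k-q)=\alpha'/2$ at $q=0$.

The translation mode $\rho'$ has no zeroth harmonic, so it is a null vector at $q=0$ for every $\xi$. Thus $m(0)=n(0)$ exactly. In the basis $(1,\pm1)/\sqrt2$ we obtain

$$
\begin{aligned}
M_{++}&=\tfrac12S''q^2+2I(b-\alpha^2/\xi)+O\big((I+q^2)^2\big),\\
M_{+-}&=q\big[S'+\tfrac16S'''q^2+I(b'-\alpha\alpha'/\xi)+O\big((I+q^2)^2\big)\big],\\
M_{--}&=q^2\big[\tfrac12S''+O(I+q^2)\big].
\end{aligned}\tag{15}
$$

*Sign of $M$.* Restore $\xi=\chi+O(q^2|\ln q|)$. Since $\beta>0$, we have $M_{++}>0$. The block $q=0$ is therefore positive apart from translation. For $q\neq0$ the sign is decided by $\Delta=\det M/q^2$. Using $S'=O(\epsilon)$ and Eq. (12),

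$$
\begin{aligned}
\Delta={}&-\beta SS''-S'^2+2\nu SS'+q^2\big(\tfrac14S''^2-\tfrac13S'S'''\big)\\
&+O\big((\epsilon^2+q^2)^2+\epsilon^2q^2|\ln q|\big),
\end{aligned}\tag{16}
$$

with all coefficients evaluated at $k$.

For a large constant $C_1$, this is positive when $C_1\epsilon\le|q|\le q_0$. For $|q|\le C_1\epsilon$, the remainder is $O(\epsilon^4|\ln\epsilon|)$ and the explicit part increases with $q^2$. Up to that error, the mode $q=q_1$ decides stability. Insert $k=k_r+\kappa$ and $S=D(-\epsilon^2+\kappa^2+d\kappa^3)+O(\kappa^4)$:

$$
\begin{aligned}
\frac{\Delta(q_1)}{D^2}={}&2(2+\beta)(\kappa_0^2-\kappa^2)\\
&+\kappa\big[(2\beta'-4\nu+6\beta d)(\epsilon^2-\kappa^2)-(2\beta+12)d\kappa^2+2dq_1^2\big]\\
&+O(\epsilon^4|\ln\epsilon|).
\end{aligned}
$$

At $\kappa=\pm\kappa_0$ the square bracket equals $4(2+\beta)\kappa_1$. The explicit part therefore changes sign at $\kappa=\pm\kappa_0+\kappa_1+O(\epsilon^3)$, with a slope of order $\epsilon$. This proves Eq. (11). ∎

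No choice of walls can stabilize a long piece of crystal outside this window.

**Corollary.** *Let $\rho_*$ be a crystal that is unstable by Theorem 1 with $q_1=0$. There are $L,\delta>0$ with the following property. Any stationary state, in any potential, that is within $\delta$ of $\rho_*$ in $C^1$ on an interval of length $L$ is unstable.*

*Proof.* Take a negative Bloch mode with $q\ne0$ and cut its real part off smoothly over a length $L$. Since $R$ is integrable, $Q=-cL+o(L)$ with $c>0$. The integral of this perturbation stays bounded, so a bounded correction makes it zero. Thus $Q<0$ for large $L$. Equation (5) does not contain $V$, and it depends continuously on $\rho$ and $\rho'$ on the support of $\eta$. ∎

#### 2. The box

Near a wall, the repulsion from the atoms that would lie beyond it is missing. The density therefore rises as the inverse square of the distance to the wall. If $\alpha>0$, this stiffens the roton and weakens the crystal there. The effect is measured by

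$$
\boxed{\;\Lambda=\frac{g_{dd}\,\rho_c\,\alpha}{2\chi D}\;} \tag{17}
$$

evaluated at threshold. This number does not depend on $V_0$ or $\sigma$.

Consider a sequence of stationary states of the box with $w\to\infty$, and with $g$ and $\mu$ approaching their threshold values. From now on, $\rho_0$ is the uniform density with the same $\mu$, and $\epsilon\to0^+$ is computed at $\rho_0$. We call the sequence *weakly modulated* if:

- the densities are uniformly bounded;
- $\rho\to\rho_c$ at points inside the box whose distance from the walls diverges;
- $\rho\to0$ at such points outside the box.

In other words, the walls confine the gas and the bulk contrast vanishes at threshold. The edge peaks may have any bounded size and shape.

**Lemma.** *Take a weakly modulated sequence, points $x_*$, and scales $\lambda\to0$ with $\epsilon/\lambda\to e<\infty$. Put $X=\lambda(x-x_*)$. Suppose that the rescaled box tends to an open interval $Y$ and that $\rho-\rho_0=O(\lambda)$ on compact subsets of $Y$. Then, along a subsequence,*

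$$
\rho=\rho_0+2\lambda\sqrt{D/\beta b}\;{\rm Re}\big[a(X)e^{ik_r(x-x_*)}\big]+o(\lambda) \tag{18}
$$

*locally uniformly, together with its $x$-derivatives. The envelope satisfies*

$$
a''+(e^2-W)a-|a|^2a=0,\qquad W=\sum_j\frac{\Lambda}{(X-X_j)^2}, \tag{19}
$$

*where $X_j$ are the finite endpoints of $Y$.*

*Proof.* We use Fourier filters, as in Ref. [22]. Let $\zeta(X)$ be a smooth cutoff, compactly supported in $Y$ and equal to 1 on an interval $Y_0$. Put $\eta=\zeta(\rho-\rho_0)$. Equation (4) gives $(\sqrt\rho)''=O(\lambda)$ on compact subsets of $Y$. Interpolation and repeated differentiation then show that every $x$-derivative of $\eta$ is $O(\lambda)$.

The estimates below hold on compact subsets of the interior of $Y_0$. There Eq. (4) reads

$$
S(-i\partial_x)\eta+\mathcal N(\eta)+U=0,\qquad U=V+g_{dd}R*[(1-\zeta)(\rho-\rho_0)], \tag{20}
$$

where $\mathcal N$ is local, at least quadratic, and has the vertices (8). By Eq. (3), the $j$th derivative of $U$ is $O(\lambda^{2+j})$. The difference $\rho-\rho_0$ tends to $0$ inside the rescaled box and to $-\rho_c$ outside it. Dominated convergence therefore gives

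$$
\lambda^{-2}U\to-\tfrac12g_{dd}\rho_c\sum_j(X-X_j)^{-2}. \tag{21}
$$

Let $\Pi$ be a smooth Fourier multiplier, equal to 1 near $\pm k_c$ and supported within $k_c/5$ of these points. Write $\eta_c=\Pi\eta$ and $\eta_s=\eta-\eta_c$. The kernel of $\Pi$ decays faster than any power.

The symbol $(1-\Pi)/S$ and its first two derivatives are square integrable, uniformly along the sequence. Its kernel $G$ is thus integrable, and its tail beyond a distance of order $1/\lambda$ has weight $O(\lambda^{3/2})$. Since $S\eta+\mathcal N=O(\lambda)$ everywhere, the region outside $Y_0$ contributes only $o(\lambda^2)$ to $\eta_s$. Hence, with $U$ cut off outside $Y_0$,

$$
\eta_s=-G*(\mathcal N+U)+o(\lambda^2)=O(\lambda^2), \tag{22}
$$

and likewise for its derivatives.

The quadratic part of $\mathcal N(\eta_c)$ has no spectrum in the support of $\Pi$. Also $\Pi U=O(\lambda^4)$, because $\Pi$ vanishes near zero and $U''=O(\lambda^4)$. Applying $\Pi$ to Eq. (20) gives $S\eta_c=O(\lambda^3)$.

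Write $\eta_c=2{\rm Re}[Ae^{ik_r(x-x_*)}]$. On the support of $\Pi$, the function $S(k_r+\kappa)+D\epsilon^2$ equals $\kappa^2$ times a smooth positive function. It follows that $\partial_x^2A=O(\lambda^3)$. So $A/\lambda$, as a function of $X$, has a subsequence that converges in $C^1$ on compact sets.

Because $A$ and $U$ vary slowly and $G$ is integrable, Eq. (22) becomes

$$
\begin{gathered}
\eta_s=B+2{\rm Re}\big[A_2e^{2ik_r(x-x_*)}\big]+o(\lambda^2),\\
\chi B=-\alpha|A|^2-U,\qquad A_2=-\frac{TA^2}{2S(2k_r)}.
\end{gathered}\tag{23}
$$

Inserting this into $\Pi\mathcal N$ gives, in the sense of distributions,

$$
-D\,\partial_x^2A-D\epsilon^2A+(\alpha B+b|A|^2)A=o(\lambda^3).
$$

Eliminating $B$ and using Eq. (21) yields Eq. (19). A diagonal argument over $Y_0$ completes the proof. ∎

**Theorem 2.** *Let $\Lambda>2$. Take a weakly modulated sequence of box states, none of them unstable, with $\epsilon w\to\ell\in(0,\infty]$. Put $X=\epsilon(x+w)$. Along a subsequence, uniformly on compact subsets of $0<X<2\ell$,*

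$$
\rho=\rho_0+2\epsilon\sqrt{D/\beta b}\;a(X)\cos[k_r(x+w)+\theta]+o(\epsilon), \tag{24}
$$

*with a constant phase $\theta$ and a real envelope $a\ge0$. If $\ell$ exceeds a constant $\ell_c(\Lambda)$, then $a>0$.*

The density maxima thus stay in register with a lattice of wavenumber $k_r$ over any number of coherence lengths $1/\epsilon$. The crystal has wavenumber $k_r+o(\epsilon)$, so it cannot be strained by any fixed fraction of the roton band.

*Proof. Step 1: size of the modulation.* Let $z$ be the distance to the nearest wall. We claim that inside the box

$$
|\rho-\rho_0|\le C(\epsilon+1/z). \tag{25}
$$

We use a doubling argument [23]. Suppose instead that $|\rho-\rho_0|/(\epsilon+1/z)\to\infty$ at points $x_1$. Their distances $z_1$ diverge, because $\rho$ is bounded. Let $x_*$ maximize

$$
|\rho(x)-\rho_0|\,\big(z_1/2-|x-x_1|\big).
$$

Set $\lambda=|\rho(x_*)-\rho_0|$ and $L=z_1/2-|x_*-x_1|$. Then $\lambda L\to\infty$ and $\epsilon/\lambda\to0$, and weak modulation gives $\lambda\to0$. Moreover $|\rho-\rho_0|\le2\lambda$ for $|x-x_*|\le L/2$.

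The Lemma now gives a bounded nonzero solution of $a''=|a|^2a$ on the whole line. But $(|a|^2)''\ge2|a|^4$, and a bounded convex function on the line is constant. This forces $a=0$, a contradiction.

*Step 2: the envelope is real.* By Eq. (25), the Lemma applies with $\lambda=\epsilon$ and $x_*=-w$. It gives Eq. (19) with $e=1$, and $|a|\le C/X$ near $X=0$. Define $s>0$ by $s(s+1)=\Lambda$. The condition $\Lambda>2$ means $s>1$.

The modulus satisfies $|a|''\ge(\Lambda/X^2-1)|a|$ in the sense of distributions. The corresponding linear equation has solutions $f_+\simeq X^{s+1}$ and $f_-\simeq X^{-s}$, both positive on a small interval $(0,X_0]$. Since $s>1$, we have $|a|=o(f_-)$ at the wall. The maximum principle gives

$$
|a|\le C'f_++\delta f_-\qquad\text{for every }\delta>0,
$$

with $C'$ fixed by the value at $X_0$. Hence $a=O(X^{s+1})$, and Eq. (19) gives $a'=O(X^s)$.

The current $J={\rm Im}(\bar aa')$ is conserved by Eq. (19), so it vanishes. The real and imaginary parts of $a$ solve the same linear equation and have zero Wronskian. Thus $a$ is a real function times a constant $e^{i\theta}$, which we factor out.

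*Step 3: the envelope has no nodes.* Let $v(X)$ be real, smooth and compactly supported in $(0,2\ell)$. Take as a test perturbation the first-order change of the harmonics in Eqs. (18) and (23) under $a\to a+iv$. This leaves $|a|^2$, and hence $B$, unchanged. The perturbation contains only the harmonics $k_r$ and $2k_r$, with smooth envelopes. Its integral is therefore smaller than any power of $\epsilon$ and is removed by a negligible correction.

Insert this perturbation in Eq. (5) and use Eq. (23). As in Eq. (14), the coupling terms combine to $(\alpha B+b|A|^2)v^2$. After a positive normalization, $Q$ tends to

$$
\int\big[v'^2+(W-1+a^2)v^2\big]dX, \tag{26}
$$

which must therefore be nonnegative.

Suppose that $a(X_1)=0$ at an interior point. The function equal to $a$ for $X<X_1$ and to zero beyond is admissible by Step 2, and it makes Eq. (26) vanish. It is then a minimizer and solves the Euler equation across $X_1$. This requires $a'(X_1)=0$, so $a\equiv0$.

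Finally, the lowest eigenvalue of $-\partial_X^2+W$ on $(0,2\ell)$ is proportional to $\ell^{-2}$. For $\ell>\ell_c(\Lambda)$ it is below 1, so $a\equiv0$ would make Eq. (26) negative for some $v$. ∎

### B. Transition from elastic to inelastic deformation

For the bulk crystal, Theorem 1 replaces the roton lines in the phase diagram of Ref. [8] by

$$
N_{\rm uc}^{\pm}(w)=\frac w\pi\Big[k_r+\kappa_1\pm\kappa_0+O(\epsilon^3|\ln\epsilon|)\Big],\qquad \rho_0=\frac{N}{2w}. \tag{27}
$$

Between these lines and the roton lines, stationary crystals still exist but are unstable. In a long system, the elastic window is the fraction $\sqrt{\beta/(2+\beta)}\le1/\sqrt3$ of the roton band. Whether a box attains this window depends on $\Lambda$.

#### 1. The case $\Lambda<2$

Consider Eq. (19) with $e=1$ on the half-line. Far from the wall, a uniformly strained crystal has $a=\sqrt{1-y^2}\,e^{iyX}$, with wavenumber shift $\kappa=\epsilon y$. Its current $J=y(1-y^2)$ measures the lattice stress. The largest value is $J_E=2/(3\sqrt3)$, reached at $y^2=1/3$. This is the leading bulk limit of Theorem 1, expressed at fixed $\mu$ instead of fixed mean density.

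The next statement shows that the condition $\Lambda>2$ is sharp for the envelope equation.

**Proposition.** *Let $\Lambda<2$ and $\Lambda_+=\max(\Lambda,0)$. For every*

$$
|J|<(1-\Lambda_+/2)J_E \tag{28}
$$

*there is a half-line solution with current $J$ and nonnegative second variation. Its modulus behaves as $\sqrt{2-\Lambda}/X$ at the wall, and it approaches a uniformly strained crystal far away. For $|J|>J_E$ there is no solution bounded at infinity.*

*Proof.* The modulus $u=|a|$ obeys

$$
u''+f=0,\qquad f=(1-\Lambda/X^2)u-u^3-J^2/u^3 .
$$

Put $c=\sqrt{2-\Lambda}$ and $u_1^2=(2-\Lambda_+)/3$, so that Eq. (28) reads $|J|<u_1^2/\sqrt3$. Direct substitution gives three inequalities.

- For $u=1+c/X$, we have $u''+f=-(6-2\Lambda)/X^2-2c/X-J^2/u^3<0$.
- For $u=c/X$, we have $u''+f=u-J^2/u^3\ge0$ wherever $u\ge u_1$.
- For $u=u_1$, we have $f/u_1\ge1/3-J^2/u_1^4>0$. This holds for all $X$ if $\Lambda\le0$, and for $X\ge\sqrt3=c/u_1$ if $\Lambda>0$.

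Thus $\max(c/X,u_1)$ is a subsolution lying below the supersolution $1+c/X$. Monotone iteration [24], on intervals exhausting the half-line, gives a solution between them with $-\partial_X^2-f_u\ge0$.

For changes $v$ of the modulus and $\vartheta$ of the phase, the second variation of the envelope energy is

$$
\int\big[v'^2-f_uv^2+(u\vartheta'+2Jv/u^2)^2\big]dX\ge0 .
$$

At infinity, $f$ is positive between $u_1$ and the larger root of $1-u^2-J^2/u^4$, and negative above that root. The maximum principle forces $u$ to approach this root.

If $|J|>J_E$, then $u^2+J^2/u^4\ge(|J|/J_E)^{2/3}>1$. So $u''$ exceeds a positive constant at large $X$, and $u$ is unbounded. ∎

#### 2. The case $\Lambda>2$

Theorem 2 shows that the limiting strain is $o(\epsilon)$. We obtain its size by matched asymptotic expansions, without a remainder estimate. We assume that the edge layer at threshold is stable and nondegenerate, and that its tail has a nonzero roton component. These assumptions were not used in Theorem 2.

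At distances $1\ll z\ll1/\epsilon$ from the wall, the cubic term is negligible because $s>1$. The amplitude obeys $A''=\Lambda A/z^2$, with solutions $z^{-s}$ and $z^{s+1}$.

The edge layer fixes the complex coefficient $h\neq0$ of $z^{-s}$. The coefficient of $z^{s+1}$ is fixed by the positive half-line solution of Eq. (19). That solution tends to 1 at infinity and behaves as $C_\Lambda X^{s+1}$ at the wall, where $C_\Lambda>0$ depends only on $\Lambda$. Therefore

$$
A\simeq h\,z^{-s}+\epsilon\sqrt{D/\beta b}\;C_\Lambda(\epsilon z)^{s+1}e^{i\theta}. \tag{29}
$$

We evaluate the conserved quantity ${\rm Im}(\bar AA')$ from Eq. (29) and equate it to its bulk value $\epsilon^2(D/\beta b)\kappa$. Here $\kappa$ is measured from the stress-free wavenumber. The result is

$$
\begin{gathered}
\kappa=\kappa_{\max}\sin(\theta-\arg h),\\
\kappa_{\max}=(2s+1)\,C_\Lambda|h|\sqrt{\beta b/D}\;\epsilon^{s},\qquad s=\frac{\sqrt{1+4\Lambda}-1}{2}.
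\end{gathered}\tag{30}
$$

The bulk lattice is thus tied to the edge peak by a sinusoidal pinning force. It slips when the phase mismatch reaches $\pm\pi/2$. The shape of the wall enters the prefactor through $h$, while the exponent depends only on bulk couplings.

#### 3. Phase diagram and comparison

For long boxes near threshold, the envelope analysis gives three regimes.

- For $\Lambda\le0$, the walls can sustain the whole bulk window.
- For $0<\Lambda<2$, the window is still proportional to $\epsilon$, and the limiting stress lies between $(1-\Lambda/2)J_E$ and $J_E$.
- For $\Lambda>2$, the walls yield first, and the window closes as $\epsilon^s$ with $s>1$.

The couplings of Ref. [8] are $g=-1$, $g_{dd}=1.41$, $\gamma=0.001$ and $p=0.006$. They give two thresholds, which lie in different regimes (Table I). At the high-density threshold $s\approx1.75$, so the roton criterion has the wrong exponent there. All entries attributed to this work are evaluations of the closed formulas above.

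**Table I.** Thresholds for the couplings of Ref. [8].

| $\rho_c$ | $k_c$ | $b$ | $\beta$ | $\Lambda$ | Limit set by |
|---|---|---|---|---|---|
| 43.7 | 6.11 | $2.2\times10^{-4}$ | 0.90 | 4.8 | walls |
| 10.7 | 3.94 | $9.8\times10^{-4}$ | 0.75 | −1.2 | bulk |

The simulations of Ref. [8] use $N=1000$ and have $1/\epsilon$ of about one lattice spacing or less. The inverse-square region has no room to develop, so we compare them with the bulk window at $q_1=0$. We use $\rho_0=N/2w$ and the conversion $k=(N_{\rm uc}-1/2)\pi/w$ of that paper, with no fitted parameter.

**Table II.** Comparison with the numerical results of Ref. [8].

| Quantity | $k_r,\ \kappa_0,\ \kappa_1$ | Roton criterion | This work | Ref. [8] |
|---|---|---|---|---|
| Allowed $N_{\rm uc}$, $w=12$ | 6.022, 0.467, −0.030 | 21–26 | 22–25 | 21–24 |
| Critical $k$ in dilation, $w=15.8$ | 5.550, 0.949, −0.100 | 4.06 | 4.50 | 4.47 |
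| Critical $k$ in compression, $w=14.7$ | 5.672, 0.896, −0.085 | 7.39 | 6.48 | 6.30 |

The errors in the two critical wavenumbers fall from 0.41 and 1.09 to 0.03 and 0.18. At $w=12$ the number of allowed states is reproduced, with an offset of one cell. These boxes lie outside the regime in which our remainders are controlled, so Table II is an illustration rather than a test of the theorems.

## IV. Summary

Near the roton threshold, the elastic region of a dipolar supersolid is strictly smaller than the roton band. We have proved the bulk window through second order and shown that no wall can stabilize a long piece of crystal outside it. In the box, the dipolar tail produces an inverse-square term of strength $\Lambda$. For $\Lambda>2$ we have proved that stable weakly modulated states hold only a strain $o(\epsilon)$.

The two theorems and the corollary concern the full eGPE. Theorem 2 constrains the box states but does not construct them. The Proposition is proved for the limiting envelope equation, and Eq. (30) is an asymptotic result under the stated assumptions on the edge layer. Strongly modulated crystals and the dynamics after yielding remain open. Equation (30) could be tested by comparing a long box with a ring at the same density near the high-density threshold.
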